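\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[The free commutator problem beyond self-adjoint variables]
{The free commutator problem for unitaries and non-normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singular value distribution of the commutator $xy-yx$ of two arbitrary $*$-free operators, and with it the spectral distribution of the group commutator $uvu^*v^*$ of two free unitaries. This extends the solution of Nica and Speicher for self-adjoint variables. Once the moment generating functions are squared, the commutator becomes a free multiplicative convolution of probability measures. A sign-reversing reflection of marked noncrossing partitions removes all cumulants except the even alternating ones, and a positive map on $2\times2$ matrices shows that the remaining data form a probability measure. Consequences include a product formula for the Fuglede--Kadison determinant and an exact criterion for $\|uv-vu\|<2$.
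\end{abstract}

\maketitle

\section{Introduction}

We consider the commutator
\[
 c=xy-yx
\]
of two $*$-free elements of a tracial von Neumann algebra $(\A,\tau)$. The \emph{free commutator problem} asks for the distribution of $c$ in terms of the distributions of $x$ and $y$. Its multiplicative version asks for the distribution of $uvu^*v^*$, where $u$ and $v$ are free unitaries.

In \cite{NS98} Nica and Speicher computed the moments $\tau(c^m)$, which solves the problem for self-adjoint $x$ and $y$. For other operators these moments determine neither the norm nor the singular values of $c$. In particular they leave open the multiplicative version, which amounts to finding the singular values of $uv-vu$. Commutators of $R$-diagonal elements are accessible through \cite{HL}, see also \cite{KPZ}, and Alekseev and Thom \cite{AT} computed the first moment of $uvu^*v^*$. General polynomials can be treated by linearization \cite{BMS,LS}, which leads to matrix-valued fixed point equations. To our knowledge no formula was available for general $x,y$ or for general $u,v$.

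In this paper we give such a formula. Put $M_a(t)=\sum_{m\ge0}\tau((aa^*)^m)t^m$ and let $x'$ be a $*$-free copy of $x$. We show that every $x$ determines a probability measure $\rho_x$ on $[0,\infty)$ such that
\begin{equation}\label{eq:intro}
 M_{x-x'}(t)^2=\int\frac{d\rho_x(s)}{1-4st},
 \qquad
 M_{xy-yx}(t)^2=\int\frac{d(\rho_x\boxtimes\rho_y)(s)}{1-4st}.
\end{equation}
The positivity of $\rho_x$ appears to be new even for self-adjoint $x$. The formula of \cite{NS98} passes through the ``even part'' of a distribution, which need not be positive \cite[Remarks~1.12]{NS98}, and it is expressed there as a convolution of measures only for symmetric distributions. The Brown measure of $c$ is not determined here.

The cancellation behind \eqref{eq:intro} is modelled on the work of Ejsmont, Lehner, Popa and Szpojankowski \cite{ELPS}. Building on \cite{NS98,EL}, they cancel terms in the cumulants of a skew-symmetric quadratic polynomial in self-adjoint variables by moving and reversing one pivot brace of a colored noncrossing partition. In our setting the braces carry adjoints in a prescribed pattern, and partitions without odd blocks have to be cancelled too. We therefore reflect a whole window of braces, and use inclusion--exclusion to separate competing windows. As in \cite{ELPS}, the second step is to establish positivity of what remains. The Fock space model used there needs freely infinitely divisible inputs, so we replace it by an argument based on subordination.

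Section~\ref{sec:prelim} fixes notation and states the results which we quote.

Section~\ref{sec:inv} constructs the involution, for an arbitrary complex skew-symmetric quadratic form. In Section~\ref{sec:mom} we deduce that these are exactly the forms whose singular values depend only on those of the differences $x_i-x_i'$.

Section~\ref{sec:pos} proves the existence of $\rho_x$. Section~\ref{sec:main} contains the main results, Theorems~\ref{thm:main} and~\ref{thm:unitary}, and their consequences. It ends with an example in which free infinite divisibility is lost when one of the variables is unitary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free cumulants and singular values}
Throughout, $\A$ is a von Neumann algebra with a faithful normal tracial state $\tau$, enlarged when necessary to contain free copies. We refer to \cite{NSbook} for noncrossing partitions and for the free cumulants $\kappa_m$, which are defined by
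\[
 \tau(z_1z_2\cdots z_m)=\sum_{\pi\in NC(m)}\kappa_\pi(z_1,z_2,\dots,z_m).
\]
Mixed cumulants of free subalgebras vanish, and since $\tau$ is a trace, cumulants are invariant under cyclic permutations of their arguments.

A block of a partition is called even or odd according to its size. The \emph{padding interval} of a block $B$ is $I(B)=[\min B,\max B]$. If the partition is noncrossing, then $I(B)$ is a union of blocks, and those other than $B$ are said to be \emph{nested} in $B$.

For $x\in\A$ we put
\[
 \alpha_m(x)=\kappa_{2m}(x,x^*,\dots,x,x^*)=\kappa_{2m}(x^*,x,\dots,x^*,x),
 \qquad R_x(t)=\sum_{m\ge1}\alpha_m(x)t^m .
\]
Note that $\alpha_1(x)=\tau(xx^*)-|\tau(x)|^2$ is positive unless $x$ is a scalar.

We write $\tilde\mu_a$ for the symmetrization of the distribution of $|a|$, so that its even moments are $\tau((aa^*)^m)$. The series $M_a$ extends to $M_a(t)=\tau((1-taa^*)^{-1})$ for $t\notin(0,\infty)$. For $a\ne0$ we denote by $\chi_a$ the compositional inverse of $M_a-1$ near $0$. The Fuglede--Kadison determinant is $\Delta(a)=\exp\tau(\log|a|)$, with the value $0$ if the integral is $-\infty$.

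The theorem of Nica and Speicher will be used in the following purely algebraic form.

\begin{theo}[{\cite[Corollary~1.4]{NS98}}]\label{thm:NS}
Let $a,b$ be free elements of a unital algebra with a unital linear functional $\varphi$. Put $R(t)=\sum_m\kappa_{2m}(a)t^m$ and $\tilde R(t)=\sum_m\kappa_{2m}(b)t^m$, and assume $\kappa_2(a)\kappa_2(b)\ne0$. Then the compositional inverse of $\sum_{m\ge1}\varphi\bigl((i(ab-ba))^{2m}\bigr)t^m$ is
\[
 \frac{4\,R^{\langle-1\rangle}(\xi/2)\,\tilde R^{\langle-1\rangle}(\xi/2)}{\xi(2+\xi)(1+\xi)^2}.
\]
\end{theo}

\subsection{Free convolutions and subordination}
For a compactly supported probability measure $\rho\ne\delta_0$ on $[0,\infty)$ let $\chi_\rho$ be the inverse of $t\mapsto\int(1-st)^{-1}d\rho(s)-1$ near $0$. Multiplicativity of Voiculescu's $S$-transform \cite{VDN} means that
\begin{equation}\label{eq:S}
 \chi_{\rho\boxtimes\rho'}(\xi)=\frac{1+\xi}{\xi}\,\chi_\rho(\xi)\chi_{\rho'}(\xi).
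\end{equation}
By \cite{Bel} we have
\begin{equation}\label{eq:atom0}
 (\rho\boxtimes\rho')(\{0\})=\max\bigl(\rho(\{0\}),\rho'(\{0\})\bigr),
\end{equation}
and, if both measures are supported in $[0,1]$,
\begin{equation}\label{eq:atom1}
 (\rho\boxtimes\rho')(\{1\})=\max\bigl(\rho(\{1\})+\rho'(\{1\})-1,\,0\bigr).
\end{equation}
The explicit distribution of $pqp$ for nonzero free projections \cite[Example~3.6.7]{VDN} gives
\begin{equation}\label{eq:proj}
 \|pq\|=1\iff\tau(p)+\tau(q)\ge1 .
\end{equation}

Let $E=\mathrm{id}\otimes\tau:M_2(\A)\to M_2(\C)$. For a matrix $b$ write $\re b=(b+b^*)/2$ and $\im b=(b-b^*)/2i$. For self-adjoint $X\in M_2(\A)$ and $b\in M_2(\C)$ with $\im b>0$ put $G_X(b)=E[(b-X)^{-1}]$.

\begin{theo}[{\cite[Theorem~2.2]{BMS}}]\label{thm:sub}
Let $X,Y\in M_2(\A)$ be self-adjoint and free over $M_2(\C)$, and let $\im b>0$. There is a unique pair $\omega_1,\omega_2\in M_2(\C)$ with $\im\omega_1,\im\omega_2>0$ and
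\[
 G_X(\omega_1)=G_Y(\omega_2)=(\omega_1+\omega_2-b)^{-1}.
\]
The common value is $G_{X+Y}(b)$.
\end{theo}

\subsection{Differences of free copies}
The numbers $\alpha_m(x)$ carry the same information as the singular values of $x-x'$.

\begin{lemm}\label{lem:diff}
The even free cumulants of $\tilde\mu_{x-x'}$ are $2\alpha_m(x)$, $m\ge1$. If $x$ is not a scalar, then
\[
 \chi_{x-x'}(\xi)=\frac{R_x^{\langle-1\rangle}(\xi/2)}{(1+\xi)^2}.
\]
\end{lemm}

\begin{proof}
Let $d=x-x'$. A cumulant of order $k$ in $d,d^*$ equals $1+(-1)^k$ times the corresponding cumulant in $x,x^*$. Hence only partitions with even blocks contribute to $\tau((dd^*)^m)$. In a noncrossing partition with even blocks, consecutive elements of a block have opposite parity, so a block of size $2k$ contributes $2\alpha_k(x)$. This is the first claim. The moment--cumulant relation now reads $M_d(t)-1=2R_x(tM_d(t)^2)$, which gives the second.
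\end{proof}

\section{An involution on marked partitions}\label{sec:inv}

In this section $x_1,\dots,x_n$ are elements of $\A$, the matrix $A=[a_{ij}]\in M_n(\C)$ satisfies $a_{ij}=-a_{ji}$, and $N\ge1$ is fixed. Put $A^{(k)}=A$ for odd $k$ and $A^{(k)}=A^*$ for even $k$. Both matrices are skew-symmetric.

Following \cite{ELPS} we call the pairs $\{2k-1,2k\}\subseteq[2N]$ \emph{braces}. The \emph{parity} of this brace is the parity of $k$.

\begin{defi}
A \emph{configuration} $(\gamma,\pi)$ consists of a coloring $\gamma:[2N]\to[n]$ and a partition $\pi\in NC(2N)$ on whose blocks $\gamma$ is constant. The \emph{letter} at position $i$ is $z_i=x_{\gamma(i)}$ if $i$ lies in an odd brace and $z_i=x_{\gamma(i)}^*$ otherwise. The \emph{weight} is
\[
 \wt(\gamma,\pi)=\prod_{k=1}^N A^{(k)}_{\gamma(2k-1),\gamma(2k)}\cdot\kappa_\pi(z_1,\dots,z_{2N}).
\]
\end{defi}

\begin{defi}
A \emph{gap} of a block is a pair $i<i'$ of consecutive elements of the block. It is \emph{proper} if $i$ and $i'$ lie in braces of opposite parity. A block is \emph{alternating} if all its gaps are proper, and \emph{regular} if it is alternating and even. A partition is regular if all its blocks are. A \emph{defect} of $\pi$ is an object of one of the following two types.
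\begin{enumerate}
\item[(I)] An improper gap $i<i'$ such that all blocks lying between $i$ and $i'$ are regular.
\item[(II)] An odd alternating block such that all blocks nested in it are regular.
\end{enumerate}
\end{defi}

A partition is regular if and only if it has no defect. Indeed, among the blocks which are not regular, one with the shortest padding interval either has an improper gap, which is then a defect of type~I, or is itself a defect of type~II.

We attach to each defect an interval, called its \emph{window}.

For a defect $i<i'$ of type~I the number of positions strictly between $i$ and $i'$ is even. The window is $[i,i']$ if $i$ is odd and $[i+1,i'-1]$ if $i$ is even.

For a defect $B$ of type~II the interval $I(B)$ has odd length. So exactly one brace $P$ meets it in a single point. We call $P$ the \emph{pivot brace} of $B$, and the window is $I(B)\cup P$.

\begin{lemm}\label{lem:odd}
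The window of a defect is the union of an odd number of consecutive braces.
\end{lemm}

\begin{proof}
The windows are unions of braces by construction. For type~I let $i$ and $i'$ lie in the $k$-th and $k'$-th brace. Then $k'-k$ is even, and the window has $k'-k+1$ or $k'-k-1$ braces. For type~II the window runs from the brace of $\min B$ to the brace of $\max B$. These two braces have the same parity, because $B$ has an even number of gaps and all of them are proper.
\end{proof}

\begin{defi}
A \emph{marked configuration} is a triple $(\gamma,\pi,S)$, where $(\gamma,\pi)$ is a configuration and $S$ is a nonempty set of defects of $\pi$. Its \emph{active window} $W$ is chosen as follows.
\begin{enumerate}
\item[(a)] If $S$ contains defects of type~I, then $W$ is the window of the one with the smallest $i$.
\end{enumerate}
Otherwise $S$ consists of blocks, none of which is nested in another, so their padding intervals are disjoint. Let $B$ be the leftmost of them and $P$ its pivot brace.
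\begin{enumerate}
\item[(b)] If $P$ is also the pivot brace of a second block $B'\in S$, then $W=I(B)\cup I(B')$.
\item[(c)] If not, then $W=I(B)\cup P$.
\end{enumerate}
Let $\sigma$ be the permutation of $[2N]$ which reverses the interval $W$ and fixes all other points. We define
\[
 \Phi(\gamma,\pi,S)=(\gamma\circ\sigma,\ \sigma\cdot\pi,\ \sigma\cdot S),
\]
where $\sigma$ acts on blocks and gaps as on subsets of $[2N]$.
\end{defi}

\begin{prop}\label{prop:inv}
The map $\Phi$ is an involution of the set of marked configurations. It preserves $|S|$ and multiplies the weight by $-1$.
\end{prop}

\begin{proof}
The interval $W$ consists of an odd number of braces. In cases (a) and (c) this is Lemma~\ref{lem:odd}, and in case (b) $W$ is the union of two windows which share exactly one brace. Consequently $\sigma$ maps each brace in $W$, with its order reversed, onto a brace of the same parity. In particular the new letter at $\sigma(i)$ is the old letter at $i$.

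We first check that $\Phi(\gamma,\pi,S)$ is a marked configuration with the same active window.

In case (a) the blocks between $i$ and $i'$ are reflected within the gap and remain regular. The points $i,i'$ are either fixed or exchanged, so all other blocks are unchanged. Thus $\sigma\cdot\pi$ is noncrossing and has the same non-regular blocks as $\pi$. These blocks determine the defects, so $\sigma\cdot S=S$ is again a set of defects and $W$ is unchanged.

In case (b) the interval $W$ is a union of blocks and is reflected as a whole. In case (c) we have $W=I(B)\cup\{e\}$, where $e$ is the point of $P$ outside $I(B)$. Here the interval $I(B)$, a union of blocks, is reflected and reinserted on the other side of $e$. Neither operation creates a crossing. The block $\sigma(B)$, and in case (b) also $\sigma(B')$, is a defect of type~II with pivot brace $\sigma(P)$.

Let $B''$ be any other member of $S$ in one of these two cases. Then $I(B'')$ is disjoint from $W$. This is clear in case (b), and in case (c) the relation $e\in I(B'')$ would make $P$ the pivot brace of $B''$. So $B''$ and the blocks nested in it are unchanged. The block $B''$ remains a defect, and it lies to the right of $W$ together with its pivot brace. Hence the new triple falls under the same case and has the active window $W$.

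It follows that $\Phi$ is an involution, and it clearly preserves $|S|$.

It remains to compare weights. By skew-symmetry every brace in $W$ contributes a change of sign, and their number is odd. The word of letters read along a block is unchanged unless the block is one of the reflected ones. For the block of $i,i'$ in case (a) this holds because $z_i=z_{i'}$, and for the block of $e$ in case (c) because it meets $W$ only in $e$. Every reflected block is alternating, and its word is reversed. An alternating word of odd length is a palindrome, while the reverse of an alternating word of even length is a cyclic shift of it. So $\kappa_\pi$ does not change.
\end{proof}

\section{Singular values of quadratic forms}\label{sec:mom}

\subsection{General case}
Let $x_1,\dots,x_n$ be $*$-free, let $A\in M_n(\C)$, and put
\[
 T=\sum_{i,j=1}^n a_{ij}x_ix_j .
\]
We denote by $m_N(T)=\tau(TT^*TT^*\cdots)$ the alternating moment with $N$ factors.

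\begin{theo}\label{thm:cancel}
If $A$ is skew-symmetric, then
\begin{equation}\label{eq:regular}
 m_N(T)=\sum_{\substack{(\gamma,\pi)\\ \pi\text{ regular}}}\ \prod_{k=1}^N A^{(k)}_{\gamma(2k-1),\gamma(2k)}\prod_{B\in\pi}\alpha_{|B|/2}(x_{\gamma(B)}).
\end{equation}
In particular $m_N(T)=0$ for odd $N$.
\end{theo}

\begin{proof}
Since $T^*=\sum_{i,j}(A^*)_{ij}x_i^*x_j^*$ and mixed cumulants vanish, $m_N(T)$ is the sum of the weights of all configurations. The sum of $(-1)^{|S|-1}$ over the nonempty sets $S$ of defects of $\pi$ is $0$ if $\pi$ is regular and $1$ otherwise. Therefore
\[
 \sum_{\substack{(\gamma,\pi)\\ \pi\text{ not regular}}}\wt(\gamma,\pi)
 =\sum_{(\gamma,\pi,S)}(-1)^{|S|-1}\wt(\gamma,\pi),
\]
and the right side vanishes by Proposition~\ref{prop:inv}. This proves \eqref{eq:regular}. A regular block has equally many points in odd and in even braces, so there is no regular partition when $N$ is odd.
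\end{proof}

\begin{cor}
The following are equivalent for $A\in M_n(\C)$.
\begin{enumerate}
\item[$(i)$] For $*$-free families $x_1,\dots,x_n$ the distribution of $|T|$ depends only on the distributions of $|x_1-x_1'|,\dots,|x_n-x_n'|$.
\item[$(ii)$] $A$ is skew-symmetric.
\end{enumerate}
\end{cor}

\begin{proof}
$(ii)\Rightarrow(i)$ follows from \eqref{eq:regular} and Lemma~\ref{lem:diff}. For $(i)\Rightarrow(ii)$ take scalars $x_i=\zeta_i$. All the differences vanish, so $\sum a_{ij}\zeta_i\zeta_j=0$ for every $\zeta\in\C^n$.
\end{proof}

The next consequence makes it possible to iterate our formulas.

\begin{cor}\label{cor:iterate}
If $A$ is skew-symmetric, then $\tilde\mu_{T-T'}=\tilde\mu_T\boxplus\tilde\mu_T$.
\end{cor}

\begin{proof}
Expand $m_N(T)$ in cumulants of $T$ and $T^*$. A noncrossing partition of $[N]$ which has an odd block has one in which only even blocks are nested. This block contributes $\kappa_k(T,T^*,\dots,T)$ with $k$ odd, or its complex conjugate. As $m_N(T)=0$ for odd $N$, these cumulants vanish by induction on $k$. For even $N$ only partitions with even blocks are left, so the $\alpha_m(T)$ are the even free cumulants of $\tilde\mu_T$. Now apply Lemma~\ref{lem:diff}.
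\end{proof}

\subsection{Case of a single commutator}

\begin{prop}\label{prop:chi}
Let $x,y$ be $*$-free and not scalars, and let $c=xy-yx$. Then $c\neq0$ and
\begin{equation}\label{eq:chi}
 \chi_c(\xi)=\frac{4(1+\xi)^2}{\xi(2+\xi)}\,\chi_{x-x'}(\xi)\,\chi_{y-y'}(\xi).
\end{equation}
\end{prop}

\begin{proof}
We apply Theorem~\ref{thm:cancel} with $A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)=-A^*$ and $N=2m$. Only colorings in which every brace carries both colors contribute. For such a coloring, a partition with even blocks is automatically regular. To see this, consider a gap whose ends lie in the $k$-th and $k'$-th brace. There are exactly $k'-k-1$ points of its color strictly between its ends. They form a union of even blocks, so $k'-k$ is odd.

Thus the sum in \eqref{eq:regular} may be taken over all configurations with even blocks. Let $a,b$ be free elements of an algebraic probability space with vanishing odd cumulants and with $\kappa_{2k}(a)=\alpha_k(x)$, $\kappa_{2k}(b)=\alpha_k(y)$. Such elements exist because no positivity is required. Comparing \eqref{eq:regular} with the moment--cumulant formula for $a,b$, we obtain
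\[
 \tau((cc^*)^m)=(-1)^m\varphi\bigl((ab-ba)^{2m}\bigr)=\varphi\bigl((i(ab-ba))^{2m}\bigr).
\]
The claim follows from Theorem~\ref{thm:NS} and Lemma~\ref{lem:diff}.
\end{proof}

\section{Positivity}\label{sec:pos}

Fix $x\in\A$, put $d=x-x'$ and let
\[
 g(z)=\int\frac{d\tilde\mu_d(t)}{z-t}=\frac1z\,M_d(z^{-2}),\qquad \im z>0 .
\]
Every Cauchy transform satisfies $\im g<0$. For the difference of two free copies the real part has a fixed sign as well.

\begin{prop}\label{prop:quadrant}
If $\re z>0$ and $\im z>0$, then $\re g(z)>0$.
\end{prop}

\begin{proof}
Write $g=g(z)$ and $f=1/g$. Put
\[
 X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad
 Y=-\begin{pmatrix}0&x'\\x'^*&0\end{pmatrix},\qquad
 J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $X$ and $Y$ are free over $M_2(\C)$. Since $JXJ=-X$, we have $G_Y(b)=JG_X(JbJ)J$.

\smallskip
\noindent\textbf{Step 1: the subordination matrix.}
The diagonal entries of $G_{X+Y}(zI)$ equal $g$. The off-diagonal entries change sign when $d$ is replaced by $-d$, and these two elements have the same $*$-distribution. Hence $G_{X+Y}(zI)=gI$.

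Let $(\omega_1,\omega_2)$ be the pair given by Theorem~\ref{thm:sub} for $b=zI$, so that $\omega_1+\omega_2=(z+f)I$. The pair $(J\omega_2J,J\omega_1J)$ solves the same equations, and uniqueness gives $\omega_2=J\omega_1J$. It follows that
\[
 \omega:=\omega_1=sI+L,\qquad s=\frac{z+f}2,
\]
where $L$ has zero diagonal. We also put $s'=f-s=s-z$.

\smallskip
\noindent\textbf{Step 2: a positive map.}
Let $Q=(\omega-X)^{-1}$, so that $E[Q]=gI$. The linear map
\[
 \Psi(b)=|f|^2E\bigl[(Q-g)\,b\,(Q-g)^*\bigr]=|f|^2E[QbQ^*]-b
\]
on $M_2(\C)$ preserves positive semidefiniteness. The relations $X=X^*$ and $XJ+JX=0$ give
\[
 Q(\im\omega)Q^*=-\im Q,\qquad Q\re(\omega J)Q^*=\re(QJ).
\]
Applying $E$ we find
\begin{equation}\label{eq:Psi}
 \Psi(\im\omega)=(\im f)I-\im\omega,\qquad
 \Psi(\re(\omega J))=(\re f)J-\re(\omega J).
\end{equation}

\smallskip
\noindent\textbf{Step 3: comparison of eigenvalues.}
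The matrix $K=\im L$ is Hermitian with zero diagonal, so $K^2=p^2I$ for some $p\ge0$. Moreover $\re(LJ)=iKJ$. The Hermitian matrices $K$, $iKJ$, $J$ anticommute pairwise, and their squares are $p^2I$, $p^2I$, $I$. For real $\lambda$ put $b_\lambda=\im\omega+\lambda\re(\omega J)$. By \eqref{eq:Psi},
\begin{align*}
 b_\lambda&=(\im s)I+K+\lambda\,iKJ+\lambda(\re s)J,\\
 \Psi(b_\lambda)&=(\im s')I-K-\lambda\,iKJ+\lambda(\re s')J .
\end{align*}
The smallest eigenvalues of these two matrices are
\[
 \im s-\sqrt{p^2+\lambda^2p^2+\lambda^2(\re s)^2}
 \qquad\text{and}\qquad
 \im s'-\sqrt{p^2+\lambda^2p^2+\lambda^2(\re s')^2}.
\]
If $p=\re s=0$, then $b_\lambda$ does not depend on $\lambda$. Neither does $\Psi(b_\lambda)$, so $\re s'=0$, which contradicts $\re z>0$. Thus the first eigenvalue tends to $-\infty$ as $\lambda\to\infty$. It is positive at $\lambda=0$, so it vanishes at some $\lambda>0$. For this $\lambda$ we have $b_\lambda\ge0$, and therefore the second eigenvalue is nonnegative. Since $\im s'<\im s$, this forces
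\[
 0<(\re s)^2-(\re s')^2=\re z\cdot\re f .
\]
Hence $\re f>0$ and $\re g>0$.
\end{proof}

\begin{theo}\label{thm:rho}
For every $x\in\A$ there is a unique probability measure $\rho_x$ on $[0,\|x-x'\|^2/4]$ such that
\[
 M_{x-x'}(t)^2=\int\frac{d\rho_x(s)}{1-4st}.
\]
Its mean is $\tau(xx^*)-|\tau(x)|^2$.
\end{theo}

\begin{proof}
The function $\Gamma(\zeta)=\zeta^{-1}M_d(1/(4\zeta))^2$ is analytic outside $[0,\|d\|^2/4]$, real on the rest of the real axis, and $\zeta\Gamma(\zeta)\to1$ at infinity. For $\im\zeta>0$ we have $\Gamma(\zeta)=4g(2\sqrt\zeta)^2$ with $\sqrt\zeta$ in the first quadrant. By Proposition~\ref{prop:quadrant} the number $g(2\sqrt\zeta)$ lies in the fourth quadrant, so $\im\Gamma(\zeta)<0$. By Nevanlinna's theorem and Stieltjes inversion, $\Gamma$ is the Cauchy transform of a unique probability measure on $[0,\|d\|^2/4]$. The mean is read off from the coefficient of $t$.
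\end{proof}

\begin{Rem}
By Lemma~\ref{lem:diff}, a standard semicircular or circular element has as $\rho_x$ the semicircle law on $[0,2]$. A Haar unitary has $\rho_x=\delta_1$. Up to a dilation, the distribution of $dd^*$ is recovered from $\rho_x$ by taking the geometric mean of the Cauchy transforms of $\rho_x$ and $\delta_0$, an operation studied by Goldstein and Kemp \cite{GK}.
\end{Rem}

\section{The distribution of additive and multiplicative commutators}\label{sec:main}

\begin{theo}\label{thm:main}
Let $x,y\in\A$ be $*$-free and $c=xy-yx$. Then
\[
 M_c(t)^2=\int\frac{d(\rho_x\boxtimes\rho_y)(s)}{1-4st},\qquad t\in\C\setminus(0,\infty).
\]
\end{theo}

\begin{proof}
If $x$ or $y$ is a scalar, both sides equal $1$. Otherwise put $\eta=\xi(2+\xi)$, so that $1+\eta=(1+\xi)^2$. The definition of $\rho_x$ says that $\chi_{\rho_x}(\eta)=4\chi_{x-x'}(\xi)$, and likewise for $y$. By \eqref{eq:chi} and \eqref{eq:S},
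\[
 4\chi_c(\xi)=\frac{1+\eta}{\eta}\,\chi_{\rho_x}(\eta)\chi_{\rho_y}(\eta)=\chi_{\rho_x\boxtimes\rho_y}(\eta).
\]
Substituting $\xi=M_c(t)-1$ gives the identity near $t=0$, and it extends by analytic continuation.
\end{proof}

Together with Corollary~\ref{cor:iterate}, this determines the singular values of every nested commutator in $*$-free variables in which each variable occurs once.

\begin{cor}\label{cor:cons}
Let $x,y\in\A$ be $*$-free and $c=xy-yx$.
\begin{enumerate}
\item[$(i)$] $\Delta(xy-yx)=\Delta(x-x')\,\Delta(y-y')$.
\item[$(ii)$] $\|c\|^2=4\max\supp(\rho_x\boxtimes\rho_y)$. In particular $\|c\|\le\frac12\|x-x'\|\,\|y-y'\|$.
\item[$(iii)$] $c$ is not invertible.
\item[$(iv)$] On $(0,\infty)$ the distribution of $cc^*$ has a density, which is locally in $L^p$ for every $p<2$.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)$ As $t\to\infty$, $M_a(-t)$ tends to the trace of the kernel projection of $a$. By Theorem~\ref{thm:main} and \eqref{eq:atom0}, $c$ has a kernel if and only if $x-x'$ or $y-y'$ has one, and in that case both sides vanish.

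If $a$ has no kernel, then $t\mapsto M_a(-t)$ is a decreasing bijection $(0,\infty)\to(0,1)$ with a real analytic inverse $\theta_a$. The substitution $\ell=M_a(-t)$ gives the identity (compare \cite{HM})
\[
 \int_0^1\log\theta_a(\ell)\,d\ell
 =\int_0^\infty\tau\bigl(aa^*(1+taa^*)^{-2}\bigr)\log t\,dt
 =-2\log\Delta(a)\in(-\infty,\infty].
\]
Near $\ell=1$ we have $\theta_a(\ell)=-\chi_a(\ell-1)$. So \eqref{eq:chi} and analytic continuation yield
\[
 \theta_c(\ell)=\frac{4\ell^2}{1-\ell^2}\,\theta_{x-x'}(\ell)\,\theta_{y-y'}(\ell),\qquad 0<\ell<1 .
\]
It remains to take logarithms and to note that $\int_0^1\log\frac{4\ell^2}{1-\ell^2}\,d\ell=0$.

$(ii)$ The series $M_c$ has constant term $1$ and nonnegative coefficients, so $M_c^2$ has the same radius of convergence $\|c\|^{-2}$. The inequality follows from the bound on the supports in Theorem~\ref{thm:rho}.

$(iii)$ If $c$ were invertible, then $M_c(-t)^2=O(t^{-2})$ as $t\to\infty$. But Theorem~\ref{thm:main} and $(ii)$ give $M_c(-t)^2\ge(1+t\|c\|^2)^{-1}$.

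$(iv)$ Let $G$ and $\Gamma$ be the Cauchy transforms of the distribution of $cc^*$ and of $\rho_x\boxtimes\rho_y$. Then $16\zeta\,G(4\zeta)^2=\Gamma(\zeta)$. By Kolmogorov's theorem the functions $\Gamma(\cdot+i\varepsilon)$, $0<\varepsilon<1$, are bounded in $L^q_{\mathrm{loc}}(\mathbb R)$ for every $q<1$. Hence the functions $G(\cdot+i\varepsilon)$ are bounded in $L^p_{\mathrm{loc}}(0,\infty)$ for $1<p<2$, and Stieltjes inversion gives the claim.
\end{proof}

We turn to the multiplicative problem. The distribution of a unitary $w$ is determined by its Herglotz transform
\[
 H_w(\lambda)=\tau\bigl((1+\lambda w)(1-\lambda w)^{-1}\bigr),\qquad|\lambda|<1 .
\]
If $u$ has distribution $\mu$, then $uu'^*$ has distribution $\mu\boxtimes\bar\mu$, where $\bar\mu$ is the image of $\mu$ under complex conjugation. For a probability measure $\rho$ on $[0,1]$ put
\[
 F_\rho(\lambda)=\int\frac{(1+\lambda)^2}{(1-\lambda)^2+4s\lambda}\,d\rho(s).
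\]

\begin{theo}\label{thm:unitary}
Let $u,v$ be free unitaries with distributions $\mu,\nu$, and let $w=uvu^*v^*$.
\begin{enumerate}
\item[$(i)$] The distribution of $w$ depends only on $\mu\boxtimes\bar\mu$ and $\nu\boxtimes\bar\nu$. Precisely, $\rho_u$ and $\rho_v$ are the unique probability measures on $[0,1]$ with $H_{uu'^*}^2=F_{\rho_u}$ and $H_{vv'^*}^2=F_{\rho_v}$, and
\[
 H_w^2=F_{\rho_u\boxtimes\rho_v}.
\]
\item[$(ii)$] The limits $h_u=\lim_{r\uparrow1}H_{uu'^*}(-r)$ and $h_v=\lim_{r\uparrow1}H_{vv'^*}(-r)$ exist, and
\[
 \lim_{r\uparrow1}H_w(-r)^2=\max(h_u^2+h_v^2-1,\,0).
\]
\item[$(iii)$] If $\tau(u)\ne0$ and $\tau(v)\ne0$, then $\|uv-vu\|<2$ if and only if $h_u^2+h_v^2<1$.
\end{enumerate}
\end{theo}

If $\mu\boxtimes\bar\mu$ has a continuous density near $-1$ with respect to normalized arc length, then $h_u$ is the value of that density at $-1$. The inequality $\|uv-vu\|<2$ says that $-1$ is not in the spectrum of $w$.

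\begin{proof}
$(i)$ Reversing all words in $u^{\pm1},v^{\pm1}$ does not change their traces, because reversal preserves the individual distributions and the definition of freeness. Therefore
\[
 \tau(w^m)=\tau((v^*u^*vu)^m)=\tau((vuv^*u^*)^m)=\tau(w^{-m}),
\]
and the distribution of $w$ is invariant under conjugation. The same is true for $uu'^*$, whose adjoint is $u'u^*$. For any unitary $w_0$ with this symmetry, averaging the transforms of $w_0$ and $w_0^*$ gives
\[
 H_{w_0}(\lambda)=\frac{1+\lambda}{1-\lambda}\,M_{w_0-1}\Bigl(\frac{-\lambda}{(1-\lambda)^2}\Bigr).
\]
Since $u-u'=(uu'^*-1)u'$ and $uv-vu=(w-1)vu$, we have $M_{u-u'}=M_{uu'^*-1}$ and $M_{uv-vu}=M_{w-1}$. The claim follows from Theorems~\ref{thm:rho} and~\ref{thm:main}.

$(ii)$ At $\lambda=-r$ the integrand of $F_\rho$ equals $(1-r)^2/\bigl((1-r)^2+4r(1-s)\bigr)$, so $F_\rho(-r)\to\rho(\{1\})$. The Herglotz transforms in question are positive on $(-1,0)$. Hence $h_u=\rho_u(\{1\})^{1/2}$ and $h_v=\rho_v(\{1\})^{1/2}$, and we apply \eqref{eq:atom1}.

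$(iii)$ Let $0\le a,b\le1$ be free with distributions $\rho_u,\rho_v$. By Corollary~\ref{cor:cons}$(ii)$ we have $\|uv-vu\|=2\|a^{1/2}b^{1/2}\|$.

Suppose that $h_u^2+h_v^2\ge1$. The means of $\rho_u$ and $\rho_v$ are less than $1$, so $h_u,h_v<1$ and consequently $h_u,h_v>0$. The eigenprojections $p,q$ of $a,b$ for the eigenvalue $1$ are therefore nonzero, and \eqref{eq:proj} gives $\|a^{1/2}b^{1/2}\|\ge\|pq\|=1$.

Suppose that $h_u^2+h_v^2<1$. For small $\varepsilon>0$ the spectral projections $p,q$ of $a,b$ for $[1-\varepsilon,1]$ satisfy $\tau(p)+\tau(q)<1$, so $\|pq\|<1$. If there were unit vectors with $\|a^{1/2}b^{1/2}\xi_k\|\to1$, then $\|b^{1/2}\xi_k\|\to1$. This would imply $b^{1/2}\xi_k-\xi_k\to0$ and $q\xi_k-\xi_k\to0$. In the same way $p\xi_k-\xi_k\to0$, contradicting $\|pq\|<1$.
\end{proof}

\begin{Rem}
Comparing the coefficients of $\lambda$ in $(i)$ recovers the formula
\[
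 \tau(w)=1-(1-|\tau(u)|^2)(1-|\tau(v)|^2)
\]
of \cite{AT}. In the case $\tau(u)=0$ excluded in $(iii)$ we have $\rho_u=\delta_1$, and $w$ has distribution $\nu\boxtimes\bar\nu$.

As an example let $u,v$ be free unitary Brownian motions at time $t$, so that $\tau(u)=\tau(v)=e^{-t/2}$. Then $uu'^*$ is distributed as the Brownian motion at time $2t$, whose Herglotz transform satisfies $\frac{H-1}{H+1}e^{tH}=\lambda$ \cite{Bia}. Thus $h_u=h_v$ is the largest solution of $h=\tanh(th/2)$. The spectrum of $uvu^*v^*$ avoids $-1$ exactly when
\[
 t<2\sqrt2\,\log(1+\sqrt2)\approx2.493 .
\]
\end{Rem}

\begin{Rem}
Suppose that $\tilde\mu_{x-x'}$ and $\tilde\mu_{y-y'}$ are freely infinitely divisible. Then the elements $a,b$ in the proof of Proposition~\ref{prop:chi} can be chosen self-adjoint and freely infinitely divisible. The commutator of such elements is freely infinitely divisible \cite{AHS}, and hence so is $\tilde\mu_{xy-yx}$.

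Infinite divisibility on the circle is not a substitute for this hypothesis. Let $s$ be a standard semicircular element, free from a unitary $u$ with $\tau(u^m)=r^{|m|}$. The distribution of $u$ is a Poisson kernel, which is $\boxtimes$-infinitely divisible, and $uu'^*$ has moments $r^{2|m|}$. With $\beta=1-r^2$, Lemma~\ref{lem:diff} gives
\[
 \alpha_1(u)=\beta,\qquad\alpha_2(u)=2\beta-3\beta^2,\qquad\alpha_3(u)=6\beta-21\beta^2+17\beta^3 .
\]
The self-adjoint element $s-usu^*$ has distribution $\tilde\mu_{su-us}$, and by \eqref{eq:chi} its sixth free cumulant is
\[
 2(\alpha_3+3\alpha_1\alpha_2+\alpha_1^3)=-6r^2(1-r^2)(1-3r^2).
\]
This is negative for $0<r^2<1/3$, so in that range $s-usu^*$ is not freely infinitely divisible.
\end{Rem}

\end{document}
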